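\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,upgreek,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{assumptionG}{Assumption G}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\hpi}{\hat\pi}

\title{Optimal scaling of the Random Walk Metropolis algorithm\\ for arbitrary product densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary random walk Metropolis algorithm for a product of $d$ copies of a density $\pi$ on $\R$, as $d\to\infty$. For the proposal variance $\ell^2/d$, we prove the Langevin diffusion limit and the $0.234$ rule assuming only that $\pi$ has finite Fisher information, and we show that this assumption is necessary. We then drop all assumptions on $\pi$. For every density and every vanishing step size, the chain of accepted moves converges to the Langevin process of $\pi$. When the acceptance rate stays positive and this process is not constant, the algorithm itself has the same limit if and only if the number of accepted moves obeys a law of large numbers. This law can fail. We prove it for H\"older potentials, for densities bounded above and below on an interval, and for all Gamma and Beta densities. This answers a question of Vogrinc and Kendall for the random walk Metropolis algorithm.
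\end{abstract}

\section{Introduction}

The scaling analysis of Roberts, Gelman and Gilks \cite{RGG} describes a high-dimensional sampler by a one-dimensional diffusion, whose speed can then be optimised. Its basic setting is the target
\[
\pi^d(x)=\prod_{i=1}^d\pi(x_i),\qquad x\in\R^d,
\]
where $\pi$ is a Borel probability density on $\R$. The stationary Random Walk Metropolis (RWM) chain with step size $\sigma=\sigma_d>0$ is given by $X^d_0\sim\pi^d$ and
\[
X^d_{n+1}=X^d_n+\sigma Z^d_{n+1}\,\1\bigl\{\mathsf U_{n+1}\le \pi^d(X^d_n+\sigma Z^d_{n+1})/\pi^d(X^d_n)\bigr\}.
\]
Here the $Z^d_n$ are standard Gaussian vectors, the $\mathsf U_n$ are uniform on $[0,1]$, and all these variables and $X^d_0$ are independent. We write $\alpha_d(x)$ for the probability of accepting a move from $x$, and $a_d=\int\alpha_d\,\rmd\pi^d$ for the mean acceptance rate.

For smooth $\pi$ and $\sigma_d=\ell/\sqrt d$, it is shown in \cite{RGG} that each coordinate, accelerated by $d$, converges to a Langevin diffusion, which is fastest when the acceptance rate is $0.234$. Two papers weaken the hypotheses. Durmus, Le Corff, Moulines and Roberts \cite{DLMR} assume that $\log\pi$ is differentiable in $\rmL^p$ mean for some $p>4$, with a polynomial rate, together with further conditions recalled below. Zanella, B\'edard and Kendall \cite{ZBK} use Dirichlet forms and treat all coordinates jointly. They need finite Fisher information and a H\"older condition on the score for convergence of the semigroups, and a Lipschitz score for convergence of the paths.

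Less is known for rougher targets. Neal, Roberts and Yuen \cite{NRY} obtain a reflected diffusion on the time scale $d^2$, with optimal acceptance rate $\rme^{-2}$, for smooth densities truncated to an interval and uniform proposals. Vogrinc and Kendall \cite{VK} find the limiting acceptance rate for potentials perturbed by a fractional Brownian path, and ask whether a diffusion limit holds. The recent framework of \cite{DSZ} gives acceptance rates and jump distances for many algorithms, under conditions on the expansion of the log-ratio.

The purpose of this paper is to determine what is true without regularity. We show that the classical result holds exactly when the Fisher information is finite. The strongest statement one could hope for is that the diffusion limit holds for every $\pi$ and every step size whose acceptance rate stays positive. We show that this is false, that it becomes true when time is counted in accepted moves, and we characterise when it holds in the original time. Proposals are Gaussian and the chains are stationary throughout.

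As in \cite{ZBK}, we work with Dirichlet forms, in the spirit of \cite{Mosco}. The chain of accepted moves was used in \cite{NRY}. Tightness comes from the forward--backward martingale decomposition of \cite{LZ}, in the discrete form of \cite{NPSS}. The main new points are a reduction to dimension one which needs no expansion of the log-ratio (Lemmas~\ref{lem:compare} and~\ref{lem:project}), and an averaging argument for the local acceptance rate (Lemma~\ref{lem:decor}).

Section~\ref{sec:fisher} treats the scaling $\ell/\sqrt d$, and Section~\ref{sec:arbitrary} treats arbitrary densities and step sizes. Sections~\ref{sec:proofs1} and~\ref{sec:proofs2} contain the proofs.

\section{Target density with finite Fisher information}
\label{sec:fisher}

For a sequence $W=(W_n)_{n\ge0}$ and $\tau>0$, let $W[\tau]$ be the continuous path which equals $W_n$ at time $n\tau$ and is affine in between. Random paths in $\R^d$ \emph{converge coordinatewise} to a real process $Y$ if, for every $k$, their first $k$ coordinates converge weakly in $C(\R_+,\R^k)$ to $k$ independent copies of $Y$. We denote by $\varphi_\sigma$ the centred Gaussian density with covariance $\sigma^2\,\mathrm{Id}$, in any dimension, and by $\Phi$ the standard normal distribution function. The number $3.14\ldots$ is written $\uppi$.

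The Fisher information of $\pi$ is $I=4\int\{(\sqrt\pi)'\}^2$ if $\sqrt\pi$ belongs to the Sobolev space $H^1(\R)$, and $I=\infty$ otherwise. When $I<\infty$ we use the continuous version of $\pi$ and set
\[
a(\ell)=2\Phi(-\ell\sqrt I/2),\qquad h(\ell)=\ell^2a(\ell).
\]
The limiting equation is
\begin{equation}\label{eq:sde}
\rmd\tilde Y_t=\sqrt{h(\ell)}\,\rmd B_t-\tfrac12h(\ell)\dot V(\tilde Y_t)\,\rmd t,\qquad \tilde Y_0\sim\pi .
\end{equation}

\begin{theorem}[{\cite[Theorems 2 and 3]{DLMR}}]\label{thm:dlmr}
Let $\pi\propto\rme^{-V}$ be positive and $\sigma_d=\ell/\sqrt d$. Suppose that there are $\dot V\in\rmL^6(\pi)$, $p>4$, $\beta>1$ and $C$ with $\|V(\cdot+\theta)-V-\theta\dot V\|_{\rmL^p(\pi)}\le C|\theta|^\beta$ for all $\theta$. Then $a_d\to a(\ell)$. If in addition $\dot V$ is locally bounded and continuous off a null set, and \eqref{eq:sde} has a unique weak solution, then the first coordinate of $X^d[1/d]$ converges weakly to that solution.
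\end{theorem}

We begin with an exact formula for the acceptance rate, valid for every $\pi$. Let $\omega$ be the Cauchy law with $\int\rme^{\rmi\xi t}\omega(\rmd\xi)=\rme^{-|t|/2}$. Put $\pi_\xi=\pi^{1/2+\rmi\xi}$, equal to $0$ where $\pi=0$. With $\mathcal F$ the unitary Fourier transform, define
\[
\psi_\sigma(\xi)=\int\rme^{-\sigma^2\theta^2/2}|\mathcal F\pi_\xi(\theta)|^2\rmd\theta,\qquad
H(\sigma)=1-\psi_\sigma(0)=\frac12\iint\bigl(\sqrt{\pi(x)}-\sqrt{\pi(y)}\bigr)^2\varphi_\sigma(y-x)\,\rmd x\,\rmd y .
\]

\begin{proposition}\label{prop:accept}
For every $\pi$, $d$ and $\sigma$:
\begin{enumerate}[label=(\roman*)]
\item $a_d=\int\psi_\sigma(\xi)^d\,\omega(\rmd\xi)$ and $\|\alpha_d-a_d\|_{\rmL^2(\pi^d)}\le\int\{\psi_{\sqrt2\sigma}(\xi)^d-\psi_\sigma(\xi)^{2d}\}^{1/2}\omega(\rmd\xi)$.
\item $\frac12(1-H(\sigma))^{2d}\le a_d\le(1-H(\sigma))^d$.
\item As $\sigma\downarrow0$, $H(\sigma)/\sigma^2$ increases to $I/8\in(0,\infty]$. If $I<\infty$, then $(1-\psi_\sigma(\xi))/\sigma^2\to(1+4\xi^2)I/8$.
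\end{enumerate}
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof-accept}.
\end{proof}

In particular $\liminf_da_d>0$ if and only if $\sup_d dH(\sigma_d)<\infty$. This forces $\sigma_d\to0$, because $H$ is positive and increasing.

We define the limit process through its Dirichlet form, again for every $\pi$. Let $\Oc$ be the open set of points near which $1/\pi$ is integrable. Let $\mathcal D$ be the set of $f\in\rmL^2(\pi)$ which have a locally absolutely continuous version on $\Oc$ such that
\[
\En(f)=\frac12\int_{\Oc}f'(x)^2\pi(x)\,\rmd x<\infty .
\]
This form is classical; see \cite{Marcellini} and \cite[Section 3.1]{FOT}. It is densely defined and Markovian, and $\En(1)=0$. It is closed, because convergence in $\rmL^2(\pi)$ implies convergence in $\rmL^1_{\rm loc}(\Oc)$ by the Cauchy--Schwarz inequality. Let $A\ge0$ be the associated self-adjoint operator and $T_t=\rme^{-tA}$. The \emph{Langevin process of $\pi$} is the stationary Markov process $Y$ with marginal $\pi$ and semigroup $(T_t)$. That it has a continuous version is a by-product of Proposition~\ref{prop:master} below. Informally, $Y$ is the diffusion with scale function $\int\rmd x/\pi$ on each component of $\Oc$, reflected at the endpoints that it can reach, and it stands still outside $\Oc$.

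\begin{theorem}\label{thm:fisher}
Let $\pi$ be any density and $\sigma_d=\ell/\sqrt d$, with $\ell>0$.
\begin{enumerate}[label=(\roman*)]
\item If $I<\infty$, then $a_d\to a(\ell)$ and $X^d[1/d]$ converges coordinatewise to $(Y_{h(\ell)t})_{t\ge0}$. This process is a weak solution of \eqref{eq:sde} with $\dot V=-\pi'/\pi$. The speed $h(\ell)$ is maximal when $a(\ell)=0.234$, to three decimals.
\item If $I=\infty$, then $a_d\to0$ and the first coordinate of $X^d[1/d]$ converges weakly to a path which is constant in time.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-fisher}.
\end{proof}

By (ii), the hypotheses of Theorem~\ref{thm:dlmr} imply $I<\infty$, and so do those of its version for an interval \cite[Theorems 4 and 5]{DLMR}. In (i) the density may vanish on any closed set, and the score may be nowhere locally bounded. Uniqueness for \eqref{eq:sde} is not assumed, since the limit is identified directly.

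\begin{example}[Bridge priors and Gamma densities]
The density proportional to $\exp(-|x|^q)$ has $I<\infty$ if and only if $q>1/2$, whereas a sixth moment for the score requires $q>5/6$. The Gamma density with shape $\kappa$ has $I<\infty$ if and only if $\kappa>2$, whereas \cite{DLMR} requires $\kappa>6$. The remaining parameters are treated in Examples~\ref{ex:holder} and~\ref{ex:gamma}.
\end{example}

\section{Arbitrary target density}
\label{sec:arbitrary}

The successive distinct states of the RWM algorithm form a Markov chain on $\{\pi^d>0\}$, with transition density $\{1\wedge\pi^d(y)/\pi^d(x)\}\varphi_\sigma(y-x)/\alpha_d(x)$. It is reversible with respect to $\hpi^d=\alpha_d\pi^d/a_d$. Let $\hat X^d$ be this chain started from $\hpi^d$.

\begin{theorem}\label{thm:jump}
For every density $\pi$ and every sequence $\sigma_d\to0$, $\hat X^d[\sigma_d^2]$ converges coordinatewise to the Langevin process of $\pi$.
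\end{theorem}
\begin{proof}
This is Proposition~\ref{prop:master}(i).
\end{proof}

No relation between $\sigma_d$ and $d$ is required, and $a_d$ may tend to $0$ at any rate. For the algorithm itself the natural time step is $a_d\sigma_d^2$, and the only possible obstruction is the clock of accepted moves.

\begin{theorem}\label{thm:iff}
Let $\pi$ be any density with $\Oc\neq\emptyset$, and assume $\liminf_da_d>0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X^d[a_d\sigma_d^2]$ converges coordinatewise to $Y$.
\item The first coordinate of $X^d[a_d\sigma_d^2]$ converges weakly to $Y$.
\item For every $t>0$, the proportion of accepted proposals among the first $\lceil t/\sigma_d^2\rceil$, minus $a_d$, tends to $0$ in probability.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-iff}.
\end{proof}

The condition $\Oc\ne\emptyset$ only excludes a constant $Y$, and it is not needed for (c)$\Rightarrow$(a). Under (a), optimising the algorithm amounts to maximising $a_d\sigma_d^2$, which Proposition~\ref{prop:accept} makes explicit. However, (a) can fail, even for a monotone density.

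\begin{example}[No diffusion limit]\label{ex:counter}
Let $\pi(x)=2/(x\log^2x)$ on $(0,\rme^{-2})$, and $\sigma=\sigma_d=\rme^{-d}$. Then $\pi$ decreases on its support and $\pi((0,x))=2/\log(1/x)$. Hence $\int\pi(x)\wedge\pi(x+\theta)\,\rmd x\ge1-4/d$ for $|\theta|\le\sqrt\sigma$ and $d>4$. A product of minima is at most the minimum of the products, so $\liminf_da_d\ge\rme^{-4}$.

Let $B$ be the event that some coordinate of $X_0^d$ lies in $(0,\sigma^6)$. This interval has mass $1/(3d)$, so $\PP(B)\to1-\rme^{-1/3}$. Put $s=(\varphi_\sigma*\sqrt\pi)/\sqrt\pi$. Since $1\wedge r\le\sqrt r$, we have $\alpha_d(x)\le\prod_is(x_i)$. Moreover $\int s\,\rmd\pi\le1$, and $s\le\|\varphi_\sigma\|_2\,\pi(\sigma^6)^{-1/2}\le5d\sigma^{5/2}$ on $(0,\sigma^6)$. Therefore $\PE[\alpha_d(X^d_0)\1_B]\le2d\sigma^{5/2}=o(\sigma^2)$. With probability at least $1-\rme^{-1/3}-o(1)$, none of the first $\lceil t/\sigma^2\rceil$ proposals is accepted. So (c) fails, and with it (a) and (b).
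\end{example}

We now give a sufficient condition on $\pi$ alone. Let $X\sim\pi$ and let $Z$ be an independent standard Gaussian variable.

\begin{assumptionG}
There is a finite, possibly empty, union $J$ of bounded intervals with $\int_J\rmd x/\pi(x)<\infty$, such that:
\begin{enumerate}[label=(\roman*)]
\item For every $\varepsilon>0$, $\PP\bigl(X\notin J,\ |\pi(X+\sigma Z)/\pi(X)-1|>\varepsilon\bigr)=o(H(\sigma))$ as $\sigma\to0$.
\item With $\alpha^J_\sigma(x)=\int_J\{1\wedge\pi(y)/\pi(x)\}\varphi_\sigma(y-x)\,\rmd y$,
\[
\lim_{N\to\infty}\limsup_{\sigma\to0}H(\sigma)^{-1}\,\PP\bigl(X\in J,\ \alpha^J_\sigma(X)<1/N\bigr)=0 .
\]
\end{enumerate}
\end{assumptionG}

Part (i) is a Lindeberg condition outside $J$. Part (ii) excludes spikes such as the one in Example~\ref{ex:counter}. No differentiability is involved.

\begin{theorem}\label{thm:rough}
Assume $I<\infty$ or Assumption G. For every $(\sigma_d)$ with $\liminf_da_d>0$, $X^d[a_d\sigma_d^2]$ converges coordinatewise to the Langevin process of $\pi$.
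\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-rough}.
\end{proof}

\begin{example}[H\"older potentials]\label{ex:holder}
Let $\pi\propto\rme^{-V}$ with $|V(x+\theta)-V(x)|\le\Lambda(x)|\theta|^\gamma$ for $|\theta|\le1$, where $\gamma>0$ and $\Lambda\in\rmL^p(\pi)$ for some $p>2/\gamma$. By Markov's inequality, the probability in G(i) with $J=\emptyset$ is $O(\sigma^{p\gamma})$. Since $H(\sigma)\ge H(1)\sigma^2$ for $\sigma\le1$, Assumption G holds. This covers $V(x)=|x|^q$ for all $q>0$.

It also covers, almost surely, the targets $V(x)=x^2/2-B_x$ of \cite{VK}, where $B$ is a two-sided fractional Brownian motion with Hurst index $\eta\in(0,1)$. Indeed, one can take any $\gamma<\eta$ and $\Lambda(x)=C(1+|x|)$, and $\pi$ has all moments. For $\sigma_d=\ell d^{-1/(2\eta)}$, it is proved in \cite[Section 2]{VK} that almost surely $a_d\to2\Phi(-c\ell^\eta)$, with an explicit $c>0$. So, for almost every $B$, $X^d[d^{-1/\eta}]$ converges coordinatewise to $Y$ run at speed $2\ell^2\Phi(-c\ell^\eta)$. This answers the question of \cite{VK} for the RWM algorithm.
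\end{example}

\begin{example}[Densities on an interval]
Let $\pi$ be any measurable density which is bounded above and away from zero on a bounded interval $J$, and which vanishes elsewhere. Then G(i) is trivial, and $\alpha^J_\sigma$ is bounded below on $J$ for small $\sigma$. So Theorem~\ref{thm:rough} applies. This extends the diffusion limit of \cite{NRY}, for Gaussian proposals, to densities with no smoothness in the interior.
\end{example}

\begin{example}[Gamma and Beta densities]\label{ex:gamma}
Let $\pi(x)=x^{\kappa-1}\rme^{-x}/\Gamma(\kappa)$ on $(0,\infty)$ with $0<\kappa\le2$, so that $H(\sigma)/\sigma^2\to\infty$. Take $J=\emptyset$ if $\kappa=2$, and $J=(0,1)$ if $\kappa<2$. In both cases the probability in G(i) is $O(\sigma^2)$. For $\kappa<2$, moves of length at most $\sigma$ towards $1/2$ give $\alpha^J_\sigma(x)\ge c(1+\sigma/x)^{-(1-\kappa)_+}$ on $J$. Also $H(\sigma)\ge\frac12\PP(X+\sigma Z<0)\ge c\sigma^\kappa$. These two bounds give G(ii). The same argument at each endpoint covers the Beta densities with $I=\infty$. So Theorem~\ref{thm:rough} applies to all Gamma and Beta densities.

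For the Gamma density, $\mathcal F\pi_\xi$ is a Gamma integral. As $\theta\to+\infty$, it gives
\[
|\mathcal F\pi_\xi(\theta)|^2+|\mathcal F\pi_\xi(-\theta)|^2\sim\frac{c_\kappa(\xi)}{\theta^{\kappa+1}},\qquad
c_\kappa(\xi)=\frac{\bigl|\Gamma\bigl(\frac{\kappa+1}2+\rmi(\kappa-1)\xi\bigr)\bigr|^2\cosh(\uppi(\kappa-1)\xi)}{\uppi\,\Gamma(\kappa)} .
\]
For $\kappa<2$ and $\sigma_d=\ell d^{-1/\kappa}$, Proposition~\ref{prop:accept}(i) then yields
\[
a_d\to\int\exp\bigl\{-\ell^\kappa\,2^{-\kappa/2}\kappa^{-1}\Gamma(1-\kappa/2)\,c_\kappa(\xi)\bigr\}\,\omega(\rmd\xi),
\]
and the time scale is $d^{2/\kappa}$. For $\kappa=1$ the limit is $\rme^{-\ell/\sqrt{2\uppi}}$, and the optimal rate is $\rme^{-2}$, as in \cite{NRY}. For $\kappa=2$ we have $c_2(\xi)=1/4+\xi^2$, and $\sigma_d=\ell(d\log d)^{-1/2}$ gives $a_d\to2\Phi(-\ell/\sqrt8)$. The time scale is then $d\log d$, and the optimal rate is again $0.234$.
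\end{example}

\section{Proofs of Section~\ref{sec:fisher}}
\label{sec:proofs1}

Except in Section~\ref{sec:proof-fisher}, the density $\pi$ is arbitrary. The constants $C$ do not depend on $d$.

\subsection{Proof of Proposition~\ref{prop:accept}}
\label{sec:proof-accept}

We use a known representation of the minimum (see for instance \cite{VZ}). For $u,v>0$,
\begin{equation}\label{eq:min}
u\wedge v=\sqrt{uv}\,\rme^{-|\log(v/u)|/2}=\int u^{1/2-\rmi\xi}v^{1/2+\rmi\xi}\,\omega(\rmd\xi).
\end{equation}
It gives $\alpha_d(x)=\int\prod_ig_\xi(x_i)\,\omega(\rmd\xi)$, where $g_\xi=(\varphi_\sigma*\pi_\xi)/\pi_\xi$ on $\{\pi>0\}$. By Plancherel's theorem, $\int g_\xi\,\rmd\pi=\psi_\sigma(\xi)$ and $\int|g_\xi|^2\rmd\pi\le\psi_{\sqrt2\sigma}(\xi)$. Independence and Minkowski's inequality prove (i).

Part (ii) is Le Cam's inequality. The quantity $(1-H(\sigma))^d=\iint\sqrt{\pi^d(x)\pi^d(y)}\,\varphi_\sigma(y-x)\,\rmd x\,\rmd y$ is at least $a_d$. Writing $\sqrt{uv}=\sqrt{u\wedge v}\sqrt{u\vee v}$ and using the Cauchy--Schwarz inequality, its square is at most $2a_d$.

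By monotone convergence, $(1-\psi_\sigma(\xi))/\sigma^2$ increases to $\frac12\int\theta^2|\mathcal F\pi_\xi|^2\rmd\theta$ as $\sigma\downarrow0$. For $\xi=0$ this is $I/8$. The map $u\mapsto u^{1+2\rmi\xi}$ is Lipschitz on $\R_+$, and its derivative on $(0,\infty)$ has modulus $(1+4\xi^2)^{1/2}$. So if $I<\infty$, then $\pi_\xi\in H^1(\R)$ and $|\pi_\xi'|^2=(1+4\xi^2)\{(\sqrt\pi)'\}^2$ almost everywhere. This proves (iii). \qed

\subsection{Reduction to dimension one and tightness}

From now on $\sigma=\sigma_d\to0$, and objects indexed by a dimension smaller than $d$ are built with this same $\sigma$. Define the symmetric measures
\[
M_d(\rmd x,\rmd y)=\{\pi^d(x)\wedge\pi^d(y)\}\,\varphi_\sigma(y-x)\,\rmd x\,\rmd y,\qquad Q_d=M_d/a_d .
\]
Thus $Q_d$ is the law of $(\hat X^d_0,\hat X^d_1)$. For bounded Borel functions $F$ on $\R^d$ and $f$ on $\R$, put
\[
\En_d(F)=\frac1{2\sigma^2}\int(F(y)-F(x))^2\,\rmd Q_d,\qquad e_\sigma(f)=\frac1{2\sigma^2}\int(f(y)-f(x))^2\,\rmd M_1 .
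\]

\begin{lemma}\label{lem:compare}
Fix $k$, and let $Q_d^0=\pi^k(x_{1:k})\varphi_\sigma(y_{1:k}-x_{1:k})\,\rmd x_{1:k}\,\rmd y_{1:k}\otimes Q_{d-k}$ and $z=(y_{1:k}-x_{1:k})/\sigma$. Then $a_d/a_{d-k}\to1$ and $\int(1+|z|^4)\,\rmd|Q_d-Q^0_d|\to0$.
\end{lemma}
\begin{proof}
For nonnegative numbers,
\begin{equation}\label{eq:sandwich}
(u\wedge v)(u'\wedge v')\le uu'\wedge vv'\le(u\vee v)(u'\wedge v').
\end{equation}
Hence $\int(1+|z|^4)\,\rmd|M_d/a_{d-k}-Q_d^0|\le\iint(1+|z|^4)\,|\pi^k(x+\sigma z)-\pi^k(x)|\,\varphi_1(z)\,\rmd x\,\rmd z$. This tends to $0$, since translations are continuous in $\rmL^1$. Both claims follow.
\end{proof}

In particular, the law of $x_{1:k}$ under $\hpi^d$ tends to $\pi^k$ in total variation, and
\begin{equation}\label{eq:smooth}
\En_d(f(x_1))\to\frac12\int f'^2\,\rmd\pi\qquad\text{for }f\in C_c^\infty(\R).
\end{equation}

\begin{lemma}\label{lem:project}
Let $\Theta$ be a signed measure on $\R^{d-1}\times\R^{d-1}$, invariant under $(x',y')\mapsto(y',x')$, with $|\Theta|\le c\,Q_{d-1}$. Let $f(x_1)=\int F(x_1,x')\,\Theta(\rmd x',\rmd y')$. Then $e_\sigma(f)\le c^2(a_d/a_{d-1})\,\En_d(F)$.
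\end{lemma}
\begin{proof}
By symmetry, $f(y_1)-f(x_1)=\int\{F(y_1,y')-F(x_1,x')\}\,\rmd\Theta$. Apply Jensen's inequality, and use $M_1\otimes M_{d-1}\le M_d$, which follows from \eqref{eq:sandwich}.
\end{proof}

We treat two settings together.
\begin{enumerate}[label=(S\arabic*)]
\item $W=\hat X^d$, $\nu_d=\hpi^d$ and $\tau_d=\sigma_d^2$.
\item $W=X^d$, $\nu_d=\pi^d$ and $\tau_d=a_d\sigma_d^2$, with $\liminf_da_d>0$.
\end{enumerate}
Let $P_d$ be the transition operator of $W$ on $\rmL^2(\nu_d)$, and put $A_d=(1-P_d)/\tau_d$ and $R_d=(1+A_d)^{-1}$. In both settings, the off-diagonal part of $\nu_d(\rmd x)P_d(x,\rmd y)/\tau_d$ is $Q_d/\sigma^2$, so $\langle F,A_dF\rangle=\En_d(F)$. The operator $R_d$ is Markovian and contracts every $\rmL^p(\nu_d)$. Finally $0\le P_d\le1$, as in \cite{Bax}: indeed $u\wedge v=\int_0^\infty\1_{u>s}\1_{v>s}\,\rmd s$, and $\varphi_\sigma$ is positive definite.

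\begin{lemma}\label{lem:tight}
The first coordinates of $\hat X^d[\sigma_d^2]$ and of $X^d[a_d\sigma_d^2]$ have increments over $[s,t]$ whose fourth moments are at most $C(t-s)^2$ and $C(t-s)^2/a_d$ respectively.
\end{lemma}
\begin{proof}
Let $W$ be either chain, $D_j=W_{j,1}-W_{j-1,1}$ and $b(x)=\PE[D_1\mid W_0=x]$. Then
\[
2\sum_{j=1}^nD_j=\sum_{j=1}^n\{D_j-b(W_{j-1})\}+\sum_{j=1}^n\{D_j+b(W_j)\}+b(W_0)-b(W_n).
\]
The first sum on the right is a martingale. By reversibility, the second is a martingale in reversed time. Burkholder's and Minkowski's inequalities give $\PE(\sum_{j\le n}D_j)^4\le Cn^2\,\PE D_1^4$. By Lemma~\ref{lem:compare}, $\PE D_1^4\le C\sigma^4$ for $\hat X^d$, and $\PE D_1^4\le Ca_d\sigma^4$ for $X^d$. The bounds extend to the interpolated paths by the triangle inequality in $\rmL^4$.
\end{proof}

\subsection{The limiting form}

Let $R=(1+A)^{-1}$. Let $\mathcal J$ be the set of absolutely continuous functions $j$ on $\R$ such that $j=w\pi$ and $j'=v\pi$ almost everywhere, for some $v,w\in\rmL^2(\pi)$.

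Such a $j$ lies in $W^{1,1}(\R)$, so it vanishes at infinity. Also $\{j\ne0\}\subset\Oc$, since $1/\pi=w^2\pi/j^2$ on this open set. Hence $j_\varepsilon=\operatorname{sign}(j)(|j|-\varepsilon)_+$ has compact support in $\Oc$. It satisfies $|j_\varepsilon|\le|j|$ and $j_\varepsilon'=j'\1_{|j|>\varepsilon}$ almost everywhere. Since $j'=0$ almost everywhere on $\{j=0\}$, we have $j_\varepsilon/\pi\to w$ and $j'_\varepsilon/\pi\to v$ in $\rmL^2(\pi)$ as $\varepsilon\to0$. Integrating by parts with $j_\varepsilon$ and passing to the limit gives
\begin{equation}\label{eq:ibp}
\int fj'\,\rmd x=-\int_\Oc f'j\,\rmd x\qquad(f\in\mathcal D,\ j\in\mathcal J).
\end{equation}

\begin{lemma}\label{lem:limitform}
Let $g$ be bounded and $u=Rg$. There are $f_n\in C_c^\infty(\R)$ with $f_n\to u$ and $f_n'\to u'\1_\Oc$ in $\rmL^2(\pi)$. There is $j\in\mathcal J$ with $j'=(g-u)\pi$ and $2\int j^2/\pi=\En(u)$.
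\end{lemma}
\begin{proof}
Equip $\rmL^2(\pi)^2$ with the squared norm $\|v\|^2+\frac12\|w\|^2$. Let $(\tilde u,w)$ be the orthogonal projection of $(g,0)$ on the closure of $\{(f,f'):f\in C^\infty_c(\R)\}$. Then $\tilde u\in\mathcal D$ and $\tilde u'=w$ on $\Oc$, by convergence in $\rmL^1_{\rm loc}(\Oc)$. Orthogonality says that $j=-w\pi/2$ has distributional derivative $(g-\tilde u)\pi$. So $j$ has a version in $\mathcal J$, and $w=0$ $\pi$-almost everywhere off $\Oc$. By \eqref{eq:ibp}, $\int(g-\tilde u)f\,\rmd\pi=\En(\tilde u,f)$ for all $f\in\mathcal D$. Thus $\tilde u=Rg$, and the lemma follows.
\end{proof}

\subsection{Convergence of the resolvents and of the paths}

Call a sequence of Borel functions $F_d:\R^d\to\R$ \emph{slow} if $\sup_d\|F_d\|_\infty<\infty$ and $\sup_d\En_d(F_d)<\infty$. Products of slow sequences are slow. By \eqref{eq:smooth}, $f(x_1)$ is slow for $f\in C_c^\infty(\R)$. In setting (S2) we shall need the averaging property
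\begin{equation}\label{eq:A}
\int F_d\,\rmd\pi^d-\int F_d\,\rmd\hpi^d\to0\quad\text{for every slow sequence }(F_d).\tag{A}
\end{equation}
The next lemma is a form of Thomson's principle, with $j$ as the flow.

\begin{lemma}\label{lem:flow}
Assume (S1), or (S2) and \eqref{eq:A}. Let $g$ be bounded, $u=Rg$, and $(F_d)$ slow. Then
\[
\limsup_d\Bigl\{2\int F_d(x)\,(g-u)(x_1)\,\nu_d(\rmd x)-\En_d(F_d)\Bigr\}\le\En(u).
\]
\end{lemma}
\begin{proof}
Under \eqref{eq:A}, $\int F_d(x)v(x_1)(\pi^d-\hpi^d)(\rmd x)\to0$ for $v\in C_c^\infty(\R)$. This extends to all bounded $v$ by approximation in $\rmL^1(\pi)$ and Lemma~\ref{lem:compare}. So we may take $\nu_d=\hpi^d$.

Let $f_d(x_1)=\int F_d(x_1,x')\,\hpi^{d-1}(\rmd x')$, and let $j$ be given by Lemma~\ref{lem:limitform}. By Lemma~\ref{lem:compare}, the integral in the statement equals $\int f_dj'\,\rmd x+o(1)$. By Lemma~\ref{lem:project}, $e_\sigma(f_d)\le\En_d(F_d)+o(1)$. It is therefore enough to prove
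\begin{equation}\label{eq:flow}
\Bigl|\int f_dj'\,\rmd x\Bigr|\le\Bigl(2e_\sigma(f_d)\int j^2/\pi\Bigr)^{1/2}+o(1).
\end{equation}
The $f_d$ are uniformly bounded and $j_\varepsilon'\to j'$ in $\rmL^1$, so we may assume that $j$ has compact support in $\Oc$. Fix $N$, let $m_N=\int_{-N}^Nz^2\varphi_1(z)\,\rmd z$, and put
\[
B_d=\int\!\!\int_{-N}^N\frac{f_d(x+\sigma z)-f_d(x)}\sigma\,z\,j(x)\,\varphi_1(z)\,\rmd z\,\rmd x .
\]
Move the difference quotient onto $j$. The difference quotients of $j$ converge in $\rmL^1$, so $B_d=-m_N\int f_dj'\,\rmd x+o(1)$. On the other hand, by the Cauchy--Schwarz inequality,
\[
B_d^2\le2e_\sigma(f_d)\int\!\!\int_{-N}^N\frac{z^2j(x)^2}{\pi(x)\wedge\pi(x+\sigma z)}\,\varphi_1(z)\,\rmd z\,\rmd x .
\]
The function $j$ is bounded, and $1/\pi$ is integrable on a neighbourhood of its support. By continuity of translations in $\rmL^1$, the last integral tends to $m_N\int j^2/\pi$. Letting $N\to\infty$ gives \eqref{eq:flow}.
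\end{proof}

Below, norms and scalar products of functions on $\R^d$ are those of $\rmL^2(\nu_d)$.

\begin{lemma}\label{lem:resolvent}
Assume (S1), or (S2) and \eqref{eq:A}. Let $g$, $u$, $f_n$ be as in Lemma~\ref{lem:limitform}, $G(x)=g(x_1)$ and $U_d=R_dG$. Then $(U_d)$ is slow, and
\begin{equation}\label{eq:strong}
\lim_n\limsup_d\bigl\{\|U_d-f_n(x_1)\|^2+\En_d(U_d-f_n(x_1))\bigr\}=0 .
\end{equation}
In particular $\|U_d-u(x_1)\|\to0$.
\end{lemma}
\begin{proof}
We have $\|U_d\|_\infty\le\|g\|_\infty$ and $\|U_d\|^2+\En_d(U_d)=\langle G,U_d\rangle$, so $(U_d)$ is slow. Moreover
\[
\langle G,U_d\rangle=\bigl\{2\langle u(x_1),U_d\rangle-\|U_d\|^2\bigr\}+\bigl\{2\langle(g-u)(x_1),U_d\rangle-\En_d(U_d)\bigr\}.
\]
The first bracket is at most $\|u(x_1)\|^2$, and Lemma~\ref{lem:flow} bounds the second. Hence
\begin{equation}\label{eq:upper}
\limsup_d\,\langle G,U_d\rangle\le\int u^2\,\rmd\pi+\En(u)=\int gu\,\rmd\pi .
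\end{equation}
For $F=f_n(x_1)$, the expression in braces in \eqref{eq:strong} equals $\langle G,U_d\rangle-2\langle G,F\rangle+\|F\|^2+\En_d(F)$. By \eqref{eq:upper} and \eqref{eq:smooth}, its upper limit in $d$ is at most $\int(gu-2gf_n+f_n^2+f_n'^2/2)\,\rmd\pi$. This tends to $0$ by Lemma~\ref{lem:limitform}.
\end{proof}

\begin{proposition}\label{prop:master}
Let $\sigma_d\to0$.
\begin{enumerate}[label=(\roman*)]
\item $\hat X^d[\sigma_d^2]$ converges coordinatewise to $Y$.
\item If $\liminf_da_d>0$ and \eqref{eq:A} holds, then so does $X^d[a_d\sigma_d^2]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $k$. Let $A^{(k)}$ be the self-adjoint operator on $\rmL^2(\pi^k)$ with $\rme^{-tA^{(k)}}=T_t^{\otimes k}$, and let $R^{(k)}=(1+A^{(k)})^{-1}$. We regard functions on $\R^k$ as functions of $x_{1:k}$. We first show that
\begin{equation}\label{eq:reskdim}
\|R_dG-R^{(k)}G\|\to0\qquad\text{for all bounded }G:\R^k\to\R .
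\end{equation}
Take bounded $g_1,\dots,g_k$, and put $u_i=Rg_i$ and $U_i=R_d[g_i(x_i)]$. Expanding the increment of a product gives
\[
A_d\prod_iU_i=\sum_i\{g_i(x_i)-U_i\}\prod_{l\ne i}U_l-\sum_{|S|\ge2}\Gamma_S\prod_{l\notin S}U_l,\qquad
\Gamma_S(x)=\frac1{\tau_d}\int\prod_{i\in S}\{U_i(y)-U_i(x)\}\,P_d(x,\rmd y).
\]
We claim that $\Gamma_S\to0$ in $\rmL^1(\nu_d)$; say $1,2\in S$. By \eqref{eq:strong} and the Cauchy--Schwarz inequality, we may replace $U_1$ and $U_2$ by $f(x_1)$ and $\tilde f(x_2)$, with $f,\tilde f\in C_c^\infty(\R)$, at an arbitrarily small cost. If $S=\{1,2\}$, Lemma~\ref{lem:compare} lets us replace $Q_d$ by $Q^0_d$. Given $x$, the two increments are then independent with means $O(\sigma^2)$, which proves the claim. If $S$ has a third element $i$, the $\rmL^1$ norm is at most $C\int|z_1z_2|\,|U_i(y)-U_i(x)|\,\rmd Q_d\le C\sigma\,\En_d(U_i)^{1/2}$, which also tends to $0$.

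Thus, with $G=(1+A^{(k)})(u_1\otimes\dots\otimes u_k)$, we have $(1+A_d)\prod_iU_i-G\to0$ in $\rmL^1(\nu_d)$. Apply $R_d$. Since $\prod_iU_i$ and $R_dG$ are uniformly bounded, \eqref{eq:reskdim} holds for this $G$. The span of the products $u_1\otimes\dots\otimes u_k$ is dense and invariant under $T_t^{\otimes k}$, so it is a core for $A^{(k)}$ \cite[Chapter 1, Proposition 3.3]{EK}. Hence these $G$ span a dense subspace of $\rmL^2(\pi^k)$. For bounded functions of $x_{1:k}$, the $\rmL^2(\nu_d)$ norm tends to the $\rmL^2(\pi^k)$ norm. So \eqref{eq:reskdim} follows by approximation.

By iteration, \eqref{eq:reskdim} holds for polynomials in the resolvents. The map $r\mapsto\exp\{-t(1/r-1)\}$ is continuous on $[0,1]$, so the Weierstrass theorem gives $\|\rme^{-tA_d}G-T_t^{\otimes k}G\|\to0$. If $n_d\tau_d\to t>0$, then $\sup_{0\le\lambda\le1}|\lambda^{n_d}-\rme^{-t(1-\lambda)/\tau_d}|\to0$. Since $0\le P_d\le1$, this gives
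\begin{equation}\label{eq:powers}
\|P_d^{n_d}-\rme^{-tA_d}\|_{\rm op}\to0 .
\end{equation}
Hence $\|P_d^{n_d}G-T_t^{\otimes k}G\|\to0$ for all bounded $G$. The Markov property and induction on the number of times give convergence of the finite-dimensional distributions. Tightness follows from Lemma~\ref{lem:tight} and Kolmogorov's criterion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fisher}}
\label{sec:proof-fisher}

Let $I<\infty$, and let $d\sigma_d^2$ be bounded. By Proposition~\ref{prop:accept}(iii), both $\psi_{\sqrt2\sigma}(\xi)^d$ and $\psi_\sigma(\xi)^{2d}$ equal $\exp\{-d\sigma^2I(1+4\xi^2)/4\}+o(1)$. By Proposition~\ref{prop:accept}(i) and dominated convergence, $\|\alpha_d-a_d\|_{\rmL^2(\pi^d)}\to0$. Since $\liminf_da_d>0$, $\hpi^d-\pi^d$ tends to $0$ in total variation. So \eqref{eq:A} holds and Proposition~\ref{prop:master}(ii) applies.

For $\sigma_d=\ell/\sqrt d$, put $v=\ell^2I$. With $Z$ standard Gaussian,
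\[
a_d\to\int\rme^{-v/8-v\xi^2/2}\,\omega(\rmd\xi)=\rme^{-v/8}\,\PE\,\rme^{-\sqrt v|Z|/2}=2\Phi(-\sqrt v/2).
\]
So $da_d\sigma_d^2\to h(\ell)$, which gives the convergence in (i). The maximisation of $h$ is that of \cite{RGG}.

Next, $\dot V=-\pi'/\pi$ belongs to $\rmL^2(\pi)$. For $f\in C_c^\infty(\R)$, the function $j=-f'\pi/2$ is in $\mathcal J$. By \eqref{eq:ibp}, $f$ is in the domain of $A$ and $-Af=(f''-\dot Vf')/2$. Hence $f(Y_t)-\frac12\int_0^t(f''-\dot Vf')(Y_s)\,\rmd s$ is a martingale. By stationarity, $\int_0^t|\dot V(Y_s)|\,\rmd s<\infty$ almost surely. Take $f$ equal to $x$, and then to $x^2$, on large compact sets. It follows that $Y_t-Y_0+\frac12\int_0^t\dot V(Y_s)\,\rmd s$ is a continuous local martingale with bracket $t$, and so a Brownian motion. A linear time change gives \eqref{eq:sde}.

If $I=\infty$, then $dH(\ell/\sqrt d)\to\infty$, so $a_d\to0$ by Proposition~\ref{prop:accept}(ii). By Lemma~\ref{lem:tight}, the increments of the first coordinate of $X^d[1/d]$ have fourth moments at most $Ca_d(t-s)^2$. This proves (ii). \qed

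\section{Proofs of Section~\ref{sec:arbitrary}}
\label{sec:proofs2}

\subsection{Proof of Theorem~\ref{thm:iff}}
\label{sec:proof-iff}

We work in setting (S2). Proposition~\ref{prop:master} gives \eqref{eq:A}$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. It remains to prove (c)$\Leftrightarrow$\eqref{eq:A} and (b)$\Rightarrow$\eqref{eq:A}. Put $n=\lceil t/\sigma^2\rceil$, $\beta=\alpha_d-a_d$ and $\epsilon_j=\1\{X^d_{j+1}\ne X^d_j\}-a_d$. Note that $\langle F,\beta\rangle=a_d(\int F\,\rmd\hpi^d-\int F\,\rmd\pi^d)$.

\smallskip\noindent
\emph{(c) implies \eqref{eq:A}.} Let $F=F_d$ be slow. For $j<n$ we have $\PE[F(X^d_j)\epsilon_j]=\langle F,\beta\rangle$, and
\[
\PE\bigl(F(X^d_j)-F(X^d_0)\bigr)^2=2\langle F,(1-P_d^j)F\rangle\le2j\tau_d\,\En_d(F)\le2t\,\En_d(F).
\]
Averaging over $j$ gives $|\langle F,\beta\rangle|\le(2t\,\En_d(F))^{1/2}+\|F\|_\infty\,\PE|n^{-1}\sum_{j<n}\epsilon_j|$. Let $d\to\infty$, then $t\to0$.

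\smallskip\noindent
\emph{\eqref{eq:A} implies (c).} The function $F=n^{-1}\sum_{j<n}P_d^j\beta$ satisfies $|F|\le1$ and $\En_d(F)=(n\tau_d)^{-1}\langle F,\beta-P_d^n\beta\rangle\le2/(ta_d)$. So it is slow. As $P_d\ge0$, we get $\PE(n^{-1}\sum_{j<n}\beta(X_j^d))^2\le2\langle F,\beta\rangle\to0$. Finally, the $\epsilon_j-\beta(X^d_j)$ are bounded martingale differences and $n\to\infty$.

\smallskip\noindent
\emph{(b) implies \eqref{eq:A}.} Since $\Oc\ne\emptyset$, we have $A\ne0$. So there is a bounded continuous $g$ with $u=Rg\ne g$. Let $G(x)=g(x_1)$ and $U_d=R_dG$. By (b) and \eqref{eq:powers},
\[
\langle G,U_d\rangle=\int_0^\infty\rme^{-t}\langle G,\rme^{-tA_d}G\rangle\,\rmd t\to\int gu\,\rmd\pi .
\]
Thus \eqref{eq:upper} holds, and so does \eqref{eq:strong}, because the proof of Lemma~\ref{lem:resolvent} uses \eqref{eq:A} only to obtain \eqref{eq:upper}. Property \eqref{eq:strong} also holds for the resolvent $\hat U_d$ of $G$ in setting (S1). Hence $\En_d(U_d-\hat U_d)\to0$.

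For slow $(F_d)$, we have $\int F_d(G-U_d)\,\rmd\pi^d=\En_d(U_d,F_d)$ and $\int F_d(G-\hat U_d)\,\rmd\hpi^d=\En_d(\hat U_d,F_d)$. Subtracting gives $\int F_d(x)(g-u)(x_1)\,(\pi^d-\hpi^d)(\rmd x)\to0$. Choose $f\in C_c^\infty(\R)$ such that $v=f(g-u)$ has $\int v\,\rmd\pi=1$. Replace $F_d$ by $F_df(x_1)$, and use exchangeability. For every fixed $k$ we obtain
\[
\int F_d(x)\,\frac1k\sum_{i=1}^kv(x_i)\,(\pi^d-\hpi^d)(\rmd x)\to0 .
\]
By Lemma~\ref{lem:compare}, $k^{-1}\sum_{i\le k}v(x_i)$ is within $\|v\|_\infty k^{-1/2}+o(1)$ of $1$, in both $\rmL^1(\pi^d)$ and $\rmL^1(\hpi^d)$. Letting $k\to\infty$ proves \eqref{eq:A}. \qed

\subsection{Proof of Theorem~\ref{thm:rough}}
\label{sec:proof-rough}

Write $H=H(\sigma_d)$ and $\psi=1-H$. By Proposition~\ref{prop:accept}, $dH$ and $\psi^{-d}$ are bounded. If $I<\infty$, then $d\sigma^2$ is bounded, and the result was proved in Section~\ref{sec:proof-fisher}. So assume $I=\infty$ and Assumption G. Then $H/\sigma^2\to\infty$, and hence $d\sigma^2\to0$. We must prove \eqref{eq:A}. The function $\alpha_d$ need not concentrate now, so we compare both $\pi^d$ and $\hpi^d$ with a third measure, which has product form.

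Write $p=\sqrt{\pi(x)}$, $q=\sqrt{\pi(y)}$ and $\delta=(p-q)/(p+q)$. Let $(\sX,\sY)$ have the symmetric law
\[
m(\rmd x,\rmd y)=\psi^{-1}pq\,\varphi_\sigma(y-x)\,\rmd x\,\rmd y .
\]
Its marginal is $\mu=\psi^{-1}s\pi$, where $s=(\varphi_\sigma*\sqrt\pi)/\sqrt\pi$. Note that $\mu\to\pi$ in total variation. On $\{\pi>0\}$ define
\[
r(x)=\frac1{s(x)\pi(x)}\int\frac{p(p-q)^2}{p+q}\,\varphi_\sigma(y-x)\,\rmd y .
\]
We have $p^2-pq-2\delta pq=p(p-q)^2/(p+q)\ge\delta^2pq$. Integrating in $y$, and symmetrising for the last identity, gives
\begin{equation}\label{eq:r}
1/s(\sX)=1+2\,\PE[\delta\mid\sX]+r(\sX),\qquad\PE[\delta^2\mid\sX]\le r(\sX),\qquad\psi\int r\,\rmd\mu=H .
\end{equation}
Since $p(p-q)^2/(p+q)\le p|p-q|$, the Cauchy--Schwarz inequality gives, for $v\ge0$,
\begin{equation}\label{eq:rCS}
\psi\int vr\,\rmd\mu\le(2H)^{1/2}\|v\|_{\rmL^2(\pi)} .
\end{equation}
For $\varepsilon\le1/2$, let $r_\varepsilon$ be the part of $r$ which comes from $\{|\delta|>\varepsilon\}$. On the complement, the integrand is $2\delta^2pq/(1-\delta)\le4\varepsilon^2pq$. On $\{|\delta|>\varepsilon\}$ we have $|q^2/p^2-1|>\varepsilon$. So the same Cauchy--Schwarz bound and G(i) give
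\begin{equation}\label{eq:rsplit}
r\le4\varepsilon^2+r_\varepsilon,\qquad d\int_{J^c}r_\varepsilon\,\rmd\mu\to0 .
\end{equation}

\begin{lemma}\label{lem:oned}
Let $v_d\ge0$ be uniformly bounded functions on $\R$ with $\sup_dd\int v_d^2\,\rmd\mu<\infty$. Suppose that for every $\varepsilon>0$ there are $w_d$ with $\|v_d-w_d\|_\infty\le\varepsilon$ and $\sup_de_\sigma(w_d)<\infty$. Then $d\int(r\wedge1)v_d\,\rmd\mu\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:rsplit}, $(r\wedge1)^2\le4\varepsilon^2r+r_\varepsilon$ for all small $\varepsilon$. So $d\int_{J^c}(r\wedge1)^2\rmd\mu\to0$, and the integral over $J^c$ tends to $0$ by the Cauchy--Schwarz inequality.

For the integral over $J$, fix $\varepsilon$ and put $w=(w_d-\varepsilon)_+$. Then $0\le w\le v_d\le w+2\varepsilon$, $e_\sigma(w)$ is bounded, and $\|w\|_{\rmL^2(\pi)}\to0$. We first show that
\begin{equation}\label{eq:unif}
\|\varphi_\sigma*(\1_Jw)\|_\infty\to0 .
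\end{equation}
Cut each interval of $J$ into equal cells $I_l$ with length in $[\sigma/2,\sigma]$, and let $\bar w_l$ be the Lebesgue average of $w$ on $I_l$. For $(x,y)\in I_l\times I_{l+1}$ we have $\varphi_\sigma(y-x)\ge c/\sigma$. Hence
\[
|\bar w_{l+1}-\bar w_l|\le\frac C\sigma\int_{I_l}\int_{I_{l+1}}|w(y)-w(x)|\,\varphi_\sigma(y-x)\,\rmd y\,\rmd x .
\]
Sum over consecutive cells, and apply the Cauchy--Schwarz inequality with weight $\pi(x)\wedge\pi(y)$. This gives $|\bar w_{l'}-\bar w_l|^2\le Ce_\sigma(w)\int_{I_l\cup\dots\cup I_{l'}}\rmd x/\pi$. So the step functions with values $\bar w_l$ are asymptotically equicontinuous on each interval of $J$. They are nonnegative, and their integral is $\int_Jw\le\|w\|_{\rmL^2(\pi)}(\int_J1/\pi)^{1/2}\to0$. Thus $\max_l\bar w_l\to0$, which implies \eqref{eq:unif}.

Now let $\lambda(x)^2=\int(w(y)-w(x))^2\{1\wedge\pi(y)/\pi(x)\}\varphi_\sigma(y-x)\,\rmd y$, so that $\|\lambda\|^2_{\rmL^2(\pi)}=2\sigma^2e_\sigma(w)$. Integrating $w(x)\le w(y)+|w(y)-w(x)|$ over $y\in J$ gives
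\[
\alpha^J_\sigma\,w\le\varphi_\sigma*(\1_Jw)+\lambda .
\]
Let $B=J\cap\{\alpha^J_\sigma<1/N\}$. By \eqref{eq:unif}, we have $v_d\le2\varepsilon+o(1)+N\lambda+C\1_B$ uniformly on $J$. Then \eqref{eq:r} and \eqref{eq:rCS} yield
\[
d\int_Jrv_d\,\rmd\mu\le C\varepsilon+o(1)+CN\bigl(d\sigma^2e_\sigma(w)\bigr)^{1/2}+C\bigl(\pi(B)/H\bigr)^{1/2}.
\]
Let $d\to\infty$, then $N\to\infty$ using G(ii), and then $\varepsilon\to0$.
\end{proof}

Let $(\sX_i,\sY_i)_{i\le d}$ be independent with law $m$. For a function $w$ on $\R^2$, write $w_i=w(\sX_i,\sY_i)$. Put $\rho=\log(q^2/p^2)$, so that $\delta=-\tanh(\rho/4)$. By \eqref{eq:min},
\begin{equation}\label{eq:Mm}
M_d=\psi^d\,\rme^{-|\sum_i\rho_i|/2}\,m^{\otimes d}.
\end{equation}

\begin{lemma}\label{lem:decor}
Let $w=1+\gamma+b$, where $\gamma$ is complex and antisymmetric, $b$ is real, and both may depend on $d$. Assume $|\gamma|+|b|\le C$ and $\PE[|\gamma|^2+|b|\mid\sX]\le Cr(\sX)$. For slow $(F_d)$, put $F=F_d(\sX_1,\dots,\sX_d)$. Then
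\[
\PE\Bigl[F\prod_{i=1}^dw_i\Bigr]-(\PE w)^d\,\PE F\to0 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: $F$ is almost unchanged by exchanging $\sX_i$ and $\sY_i$.} For $S\subset\{1,\dots,d\}$, let $F^S$ be $F$ with $\sX_i$ replaced by $\sY_i$ for $i\in S$. For the full set $S_0$, the Cauchy--Schwarz inequality, used as in Proposition~\ref{prop:accept}(ii), gives $\PE|F-F^{S_0}|\le C\psi^{-d}\sigma\,\En_d(F_d)^{1/2}\to0$.

Let $K$ be the transition operator of $m$ on $\rmL^2(\mu)$. It is self-adjoint, and $0\le K\le1$ because $\varphi_\sigma$ is positive definite. Its copies $K_i$, acting on the different coordinates, commute. Hence
\[
\PE(F-F^S)^2=2\Bigl\langle F_d,\Bigl(1-\prod_{i\in S}K_i\Bigr)F_d\Bigr\rangle_{\rmL^2(\mu^{\otimes d})}\le\PE(F-F^{S_0})^2 .
\]
So $\bar F=2^{-d}\sum_SF^S$ satisfies $\|F-\bar F\|_2\to0$. Both $\bar F$ and $m^{\otimes d}$ are invariant under each exchange $\sX_i\leftrightarrow\sY_i$.

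Let $b^{\rm s}$ and $b^{\rm a}$ be the symmetric and antisymmetric parts of $b$. We have $\PE\gamma=0$, and $\PE[|\gamma|^2+|b|]\le C/d$ by \eqref{eq:r}. So $\prod_iw_i$ and $\chi_i=\prod_{l<i}(1+b^{\rm s}_l)$ are bounded in $\rmL^2$, uniformly in $i\le d+1$ and $d$. By invariance, $\PE[\bar F\prod_iw_i]=\PE[\bar F\chi_{d+1}]$. We may therefore replace $\prod_iw_i$ by $\chi_{d+1}$ in the statement.

\smallskip\noindent
\emph{Step 2: telescoping.} The numbers $c_i=(1+\PE b)^{d-i}$ are bounded, and
\[
\PE[F\chi_{d+1}]-(\PE w)^d\,\PE F=\sum_ic_i\,\PE[F\chi_i(b_i-\PE b)]-\PE\Bigl[F\sum_ic_i\chi_ib_i^{\rm a}\Bigr].
\]
The sum $\sum_ic_i\chi_ib^{\rm a}_i$ has orthogonal terms, so it is bounded in $\rmL^2$. By invariance it is orthogonal to $\bar F$. Hence the last expectation tends to $0$.

Let $g_i(x)$ be the expectation of $F\chi_i$ with $\sX_i$ set equal to $x$, and put $v_i=g_i-\int g_i\,\rmd\mu$. These functions are uniformly bounded, and $\PE[F\chi_i(b_i-\PE b)]=\PE[b(\sX,\sY)v_i(\sX)]$. The first sum is therefore at most $Cd\int(r\wedge1)v\,\rmd\mu$ in absolute value, where $v=d^{-1}\sum_i|v_i|$. It remains to check that $v$ satisfies the hypotheses of Lemma~\ref{lem:oned}.

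\smallskip\noindent
\emph{Step 3: the two hypotheses.} The variables $\chi_iv_i(\sX_i)$ are orthogonal, so
\[
\sum_i\int v_i^2\,\rmd\mu=\PE\Bigl[F\sum_i\chi_iv_i(\sX_i)\Bigr]\le C\Bigl(\sum_i\int v_i^2\,\rmd\mu\Bigr)^{1/2}.
\]
Hence $d\int v^2\,\rmd\mu\le\sum_i\int v_i^2\,\rmd\mu\le C$.

Next, put $L_i=\sum_{l\ne i}\rho_l$, and define $g_i^N$ like $g_i$, with $\chi_i$ replaced by $\chi_i\1\{|\chi_i|\le N,\ |L_i|\le N\}$. We have $\|\chi_i\|_2\le C$ and $\PE\,\rme^{|L_i|/2}\le2\psi^{-d}\le C$. So $\|g_i-g_i^N\|_\infty\to0$ as $N\to\infty$, uniformly in $i$ and $d$. The truncated weight is invariant under the simultaneous exchange of all the pairs $l\ne i$. By \eqref{eq:Mm}, its product with $m^{\otimes(d-1)}$ is bounded in absolute value by $C_NQ_{d-1}$. Lemma~\ref{lem:project} then gives $e_\sigma(g_i^N)\le C_N'$. By convexity, the same bound holds for $d^{-1}\sum_i|g_i^N-\int g_i\,\rmd\mu|$, which is uniformly close to $v$ for large $N$. Lemma~\ref{lem:oned} applies.
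\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $(F_d)$ be slow. We show that both integrals in \eqref{eq:A} equal $\PE F+o(1)$.

By \eqref{eq:Mm} and the definition of $\omega$,
\[
\int F_d\,\rmd\hpi^d=\frac{\psi^d}{a_d}\int\PE\Bigl[F\prod_i\rme^{\rmi\xi\rho_i}\Bigr]\omega(\rmd\xi).
\]
Lemma~\ref{lem:decor} applies with $\gamma=\rmi\sin(\xi\rho)$ and $b=\cos(\xi\rho)-1$, by \eqref{eq:r} and the bound $|\gamma|^2+|b|\le C_\xi\,\delta^2$. By dominated convergence, and the same identity for $F_d=1$, we get $\int F_d\,\rmd\hpi^d=\PE F+o(1)$.

For $N\ge2$, Lemma~\ref{lem:decor} also applies with $\gamma=2\delta$ and $b(x,y)=r(x)\wedge N$. By \eqref{eq:r}, the first marginal of $\psi\,w\,m$ is the nonnegative measure $\pi_N=\pi-\psi(r-N)_+\mu$. So the lemma gives
\[
\int F_d\,\rmd\pi_N^{\otimes d}=\pi_N(\R)^d\,\PE F+o(1).
\]
The measure $\pi^d-\pi_N^{\otimes d}$ is nonnegative, with mass at most $\eta_{d,N}=d\psi\int(r-N)_+\,\rmd\mu$. Therefore $|\int F_d\,\rmd\pi^d-\PE F|\le C\eta_{d,N}+o(1)$.

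On $J^c$ we have $(r-N)_+\le r_{1/2}$, whose contribution to $\eta_{d,N}$ tends to $0$ by \eqref{eq:rsplit}. On $J$ we use $r\le1+1/s$, $\psi\mu=s\pi$ and $s\ge\alpha_\sigma^J$. They bound the contribution by $d\,\pi\bigl(J\cap\{\alpha^J_\sigma<1/(N-1)\}\bigr)$. By G(ii), $\lim_N\limsup_d\eta_{d,N}=0$. Hence \eqref{eq:A} holds, and Proposition~\ref{prop:master}(ii) completes the proof.
\end{proof}

\end{document}
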